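# Indestructible mad families whose Mathias forcing adds a dominating real

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurichi and Zdomskyy proved that $\mathfrak p=\operatorname{cov}(\mathcal N)=\mathfrak c$ yields a Cohen-indestructible, in fact $\omega$-mad, family whose Mathias forcing adds a dominating real. We prove in ZFC that a Cohen-indestructible example exists if and only if some Cohen-indestructible mad family has size at least $\mathfrak d$. In particular, $\mathfrak b=\mathfrak c$ suffices. We construct $\omega$-mad examples from $\mathfrak b=\operatorname{cov}(\mathcal N)=\mathfrak c$, from a Sierpiński set of size $\mathfrak c$, and from $\mathfrak d=\omega_1$. Under $\mathfrak b=\mathfrak c$, an $\omega$-mad example exists if and only if there is a $\lambda'$-set of size $\mathfrak c$. Consequently $\mathfrak p=\mathfrak c$ suffices for a Cohen-indestructible example but not for an $\omega$-mad one.

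## 1. Introduction

Let $\mathcal A$ be an almost disjoint (AD) family of infinite subsets of a countable set. Write $\mathcal I(\mathcal A)$ for the ideal generated by $\mathcal A$ and the finite sets, and $\mathcal F(\mathcal A)$ for the dual filter. Sets outside $\mathcal I(\mathcal A)$ are called *positive*. We say that $Y$ *hits* $X$ if $X\cap Y$ is infinite.

A *mad* family is an infinite maximal AD family. It is *$\mathbb P$-indestructible* if it remains maximal after forcing with $\mathbb P$. It is *Canjar* if the Mathias forcing $M_{\mathcal F(\mathcal A)}$ adds no dominating real.

An infinite AD family is *$\omega$-mad* if, for every countable collection of positive sets, a single member of the family hits all of them. Such a family is mad and Cohen-indestructible [Ku].

A set $S\subseteq2^\omega$ is a *$\lambda'$-set* if for every countable $Q\subseteq 2^\omega$ there is a $G_\delta$ set $G$ with $G\cap(S\cup Q)=Q$. For cardinal characteristics see [Bl].

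### Previous results

Non-Canjar mad families were constructed under CH by Brendle [Br], and in ZFC in [GHM] and [CRZ]. For indestructible families, the best results I know are the following.

* Aurichi and Zdomskyy [AZ, Theorem 1.1] obtained a Cohen-indestructible non-Canjar mad family from $\mathfrak p=\operatorname{cov}(\mathcal N)=\mathfrak c$. Their family is $\omega$-mad. They left open whether either of $\mathfrak p=\mathfrak c$ and $\operatorname{cov}(\mathcal N)=\mathfrak c$ suffices alone.
* In the Laver model every $\omega$-mad family is Canjar [AZ, Theorem 1.2]. Zdomskyy [Zd] showed that its filter is even Hurewicz.
* Whether Cohen-indestructible mad families exist in ZFC is a problem of Steprāns. They are known to exist under each of $\mathfrak b=\mathfrak c$, $\mathfrak a<\operatorname{cov}(\mathcal M)$ and $\diamondsuit(\mathfrak b)$; see [Ku, HG, BGHR].
* In his recent solution of Roitman's problem, Pelayo-Gómez [PG] constructed a Cohen-indestructible mad family from $\mathfrak d=\omega_1$. That family is Shelah–Steprāns, and therefore Canjar [BGHR].

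### New results

The first theorem replaces the hypothesis of [AZ, Theorem 1.1] by a necessary and sufficient one. It applies to every forcing notion.

**Theorem A.** *For every mad family $\mathcal A$ with $|\mathcal A|\ge\mathfrak d$ there is a non-Canjar mad family that remains maximal in every generic extension in which $\mathcal A$ does. For every forcing $\mathbb P$, the following are equivalent.*

1. *There is a $\mathbb P$-indestructible non-Canjar mad family.*
2. *There is a $\mathbb P$-indestructible mad family of size at least $\mathfrak d$.*

*In particular, $\mathfrak b=\mathfrak c$ implies that there is a Cohen-indestructible non-Canjar mad family.*

Thus such a family exists in the Laver model, contrary to the last assertion in the abstract of [AZ]. The Laver-model theorems actually proved in [AZ] and [Zd] concern $\omega$-mad families and restrictions of Cohen-indestructible ones, and are unaffected.

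The next theorem improves the $\omega$-mad version of [AZ, Theorem 1.1].

**Theorem B.** *Each of the following implies that there is a non-Canjar $\omega$-mad family.*

1. *Some $S\subseteq2^\omega$ of size $\mathfrak c$ meets every null set in fewer than $\mathfrak b$ points.*
2. *$\mathfrak b=\mathfrak c$ and there is a $\lambda'$-set of size $\mathfrak c$.*
3. *$\mathfrak d=\omega_1$.*

*In case (3) the family has size $\omega_1$, and it remains $\omega$-mad and non-Canjar in every $\omega^\omega$-bounding extension.*

Hypothesis (1) follows from $\mathfrak b=\operatorname{cov}(\mathcal N)=\mathfrak c$, and hence from the hypothesis of [AZ]. To see this, list the Borel null sets as $\langle N_\xi:\xi<\mathfrak c\rangle$ and choose distinct points $x_\xi\notin\bigcup_{\eta\le\xi}N_\eta$.

Hypothesis (1) also holds if there is a Sierpiński set of size $\mathfrak c$. So it holds after adding $\kappa=\kappa^{\aleph_0}\geq\omega_1$ random reals to *any* model. To my knowledge, even the existence of a Cohen-indestructible mad family is new in this generality. For example, adding $\omega_3$ random reals to a model of $\mathfrak b=\mathfrak c=\omega_2$ gives a model in which all four existence hypotheses listed above fail.

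The $\lambda'$-set in (2) is necessary.

**Theorem C.** *If $\mathfrak b=\mathfrak d$ and there is a non-Canjar $\omega$-mad family, then there is a $\lambda'$-set of size $\mathfrak d$. Hence, under $\mathfrak b=\mathfrak c$, there is a non-Canjar $\omega$-mad family if and only if there is a $\lambda'$-set of size $\mathfrak c$.*

This settles the question of [AZ] about $\mathfrak p=\mathfrak c$ under both of its readings.

**Corollary D.** *The equality $\mathfrak p=\mathfrak c$ implies that there is a Cohen-indestructible non-Canjar mad family. It is consistent with $\mathfrak p=\mathfrak c$ that every $\omega$-mad family is Canjar.*

*Proof.* The first statement follows from Theorem A and $\mathfrak p\le\mathfrak b$. Miller [Mi, Theorem 1.1] proved that in the standard model of MA($\sigma$-centered), where $\mathfrak p=\mathfrak c=\omega_2$, every $\lambda'$-set has size at most $\omega_1$. Apply Theorem C in that model. ∎

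I do not decide whether $\operatorname{cov}(\mathcal N)=\mathfrak c$ alone suffices. Theorem B(1) is a partial positive answer.

## 2. Preliminaries

A space is *Menger* if for every sequence $\langle\mathcal U_n:n\in\omega\rangle$ of open covers there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that $\bigcup_n\mathcal V_n$ is a cover. Power sets of countable sets carry the Cantor topology.

Chodounský, Repovš and Zdomskyy [CRZ] proved that $M_{\mathcal F}$ adds no dominating real if and only if the filter $\mathcal F$ is Menger. Since complementation is a homeomorphism,
$$\mathcal A\text{ is Canjar}\iff\mathcal I(\mathcal A)\text{ is Menger}.$$

We use two classical facts.

* **(M1)** A continuous image of a Menger space in $\omega^\omega$ is not dominating.
* **(M2)** A subspace of $2^\omega$ that is a union of fewer than $\mathfrak d$ compact sets is Menger.

We also use the regularity of $\mathfrak b$ and the inequality $\mathfrak b\le\mathfrak a$. The following standard lemma is the inductive step in the usual construction of an $\omega$-mad family from $\mathfrak b=\mathfrak c$.

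**Lemma 2.1.** *Let $\mathcal A$ be an AD family of size less than $\mathfrak b$, and let $X_m$ $(m\in\omega)$ be positive. Then some $E\subseteq\bigcup_mX_m$ hits every $X_m$ and no member of $\mathcal A$.*

*Proof.* We may assume that the underlying set is $\omega$. Each $X_m$ has an infinite subset $X'_m$ hitting no member of $\mathcal A$. Indeed, if $X_m$ hits only finitely many members, remove them. Otherwise the infinite traces of members of $\mathcal A$ on $X_m$ form an infinite AD family of size less than $\mathfrak a$, which is not maximal.

As $|\mathcal A|<\mathfrak b$, there is $h\in\omega^\omega$ such that, for every $A\in\mathcal A$, we have $A\cap X'_m\subseteq h(m)$ for almost all $m$. Put $E=\bigcup_m(X'_m\setminus h(m))$. ∎

## 3. Proof of Theorem A

Let $\mathcal A$ be a mad family on $\omega$ with $|\mathcal A|\ge\mathfrak d$. We construct a family $\mathcal B$ on $\omega\times\omega$. Call a set *column-finite* if its intersection with every column $\{n\}\times\omega$ is finite.

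Choose distinct $A_n\in\mathcal A$ for $n\in\omega$. The sets
$$C_n=(A_n\cup\{n\})\setminus\bigcup_{i<n}C_i$$
partition $\omega$, and $C_n=^*A_n$. Fix a bijection $e:\omega\to\omega\times\omega$ with $e[C_n]=\{n\}\times\omega$ for all $n$, and put
$$\mathcal E=\{e[A]:A\in\mathcal A\setminus\{A_n:n\in\omega\}\}.$$
This is an AD family of column-finite sets.

Fix a dominating family $\{f_A:A\in\mathcal A\}$ of increasing functions. For $A\in\mathcal A$ let
$$D_A=\big\{(m,k):m\in A,\ k\le f_A\big(\min(A\setminus(m+1))\big)\big\}.$$
This is an infinite column-finite subset of $A\times\omega$. Let $\mathcal B$ consist of all infinite sets of the following three kinds:

1. $\{n\}\times A$, for $n\in\omega$ and $A\in\mathcal A$;
2. $D_A$, for $A\in\mathcal A$;
3. $(E\cap(A\times\omega))\setminus D_A$, for $E\in\mathcal E$ and $A\in\mathcal A$.

**Almost disjointness.** Sets of the first kind are pairwise almost disjoint. They are almost disjoint from the other sets, which are column-finite.

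Consider two distinct sets of the second or third kind, with parameters $A$ and $A'$. If $A\ne A'$, their intersection is a column-finite subset of $(A\cap A')\times\omega$, so it is finite. If $A=A'$, then either one of them is $D_A$ and they are disjoint, or they are contained in distinct members of $\mathcal E$.

**Maximality.** Work in a generic extension, possibly trivial, in which $\mathcal A$ is maximal. Let $X\subseteq\omega\times\omega$ be infinite. If $X$ hits a column, it hits a set of the first kind.

Otherwise $X$ is column-finite. The set $e^{-1}[X]$ hits a member of $\mathcal A$, and this member is not one of the $A_n$. So $X$ hits some $E\in\mathcal E$. The projection of $X\cap E$ to the first coordinate is infinite, and hence hits some $A\in\mathcal A$. Then $X\cap E\cap(A\times\omega)$ is infinite, so $X$ hits either $D_A$ or a set of the third kind.

**$\mathcal B$ is not Canjar.** Every vertical section of a set $Y\in\mathcal I(\mathcal B)$ belongs to the proper ideal $\mathcal I(\mathcal A)$. Therefore
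$$h_Y(n)=\max_{m\le n}\ \min\{k:(m,k)\notin Y\}$$
defines a continuous map $Y\mapsto h_Y$ from $\mathcal I(\mathcal B)$ to $\omega^\omega$.

Let $A\in\mathcal A$ and $n\ge\min A$. Let $m\le n<m'$ be consecutive elements of $A$. Then
$$h_{D_A}(n)>f_A(m')\ge f_A(n).$$
So the image of the map is dominating, and $\mathcal I(\mathcal B)$ is not Menger by (M1).

This proves the first assertion and the implication (2)⇒(1). Conversely, for any mad family $\mathcal A$, the ideal $\mathcal I(\mathcal A)$ is a union of $|\mathcal A|$ compact sets of the form $\mathcal P(Y)$. By (M2), a non-Canjar mad family has size at least $\mathfrak d$. This gives (1)⇒(2).

Finally, under $\mathfrak b=\mathfrak c$ there is an $\omega$-mad family. It is Cohen-indestructible and has size at least $\mathfrak a\geq\mathfrak b=\mathfrak d$. ∎

**Remark 3.1.** The consistency of "every Cohen-indestructible mad family is Canjar" is witnessed by the Cohen model, through a standard reflection argument.

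Add $\omega_2$ Cohen reals to a model of CH, and let $\mathcal A$ be Cohen-indestructible in $V[G]$. This means that for every Cohen name $\dot x$ for an infinite subset of $\omega$ and every Cohen condition $p$, there are $q\le p$ and $A\in\mathcal A$ with $q\Vdash|\dot x\cap A|=\omega$. Names are coded by reals, and this forcing relation is absolute.

By closing off, there is $\alpha<\omega_2$ such that $\mathcal A\cap V[G_\alpha]$ belongs to $V[G_\alpha]$ and is Cohen-indestructible there. Every real of $V[G]$ lies in an extension of $V[G_\alpha]$ by one Cohen real. Hence $\mathcal A\cap V[G_\alpha]$ is maximal in $V[G]$, and so equals $\mathcal A$. Thus $|\mathcal A|=\omega_1<\mathfrak d$, and $\mathcal A$ is Canjar.

## 4. A common witness for Theorem B

In Sections 4–6 we work on the countable set
$$\Omega=\{(n,s):s\in2^{<\omega},\ n\le|s|\}.$$
For $p=(n,s)$ put $\sigma(p)=s$ and $\ell(p)=|s|$. Each *level* $\{p:\ell(p)=k\}$ is finite. For $s\in2^{<\omega}$ let $[s]=\{x\in2^\omega:s\subseteq x\}$. For $x\in2^\omega$ let $\hat x=\{x{\restriction}k:k\in\omega\}$.

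For $x\in2^\omega$ and a strictly increasing $f\in\omega^\omega$, put
$$D(x,f)=\{(n,x{\restriction}k):n\le k\le f(n)\}\subseteq\sigma^{-1}[\hat x].$$
These sets are infinite, and sets with different $x$ are almost disjoint. A *skeleton over $S\subseteq2^\omega$* is a family
$$\mathcal D=\{D(x,f_x):x\in S\}$$
such that $\{f_x:x\in S\}$ is dominating. A skeleton over $S$ exists whenever $|S|\ge\mathfrak d$. Its members play the role of the diagonal sets in the construction of [AZ].

**Lemma 4.1.** *Let $\mathcal D$ be a skeleton and let $\mathcal D\cup\mathcal E$ be AD. Suppose every finite union of members of $\mathcal E$ is disjoint from infinitely many levels. Then $\mathcal I(\mathcal D\cup\mathcal E)$ is not Menger.*

*Proof.* Each member of $\mathcal D$ has only finitely many points with a given first coordinate. So for $Y\in\mathcal I(\mathcal D\cup\mathcal E)$ we may define
$$h_Y(n)=\min\{k\ge n:Y\cap(\{n\}\times2^k)=\emptyset\},$$
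where $2^k$ is the set of binary sequences of length $k$. The map $Y\mapsto h_Y$ is continuous, and $h_{D(x,f_x)}=f_x+1$. Apply (M1). ∎

It remains to extend a skeleton to an $\omega$-mad family as in this lemma.

## 5. Proof of Theorem B(1) and B(2)

Call $Y\subseteq\Omega$ *thin* if $\ell[Y]$ has asymptotic density zero. A finite union of thin sets misses infinitely many levels.

The next lemma meets $\mathfrak c$ requirements in $\mathfrak b$ stages. As in the classical almost disjoint refinement arguments of Balcar and Vojtáš [BV], each requirement is assigned its own member of an AD family.

**Lemma 5.1.** *Let $\mathcal D$ be an infinite AD family on $\Omega$. For each $\alpha<\mathfrak b$ let $\mathcal C_\alpha$ be an AD family on $\Omega$, possibly finite. Call the pairs $(\alpha,C)$ with $C\in\mathcal C_\alpha$ cells. Suppose that for every nonempty countable $\mathcal Y\subseteq[\Omega]^\omega$:*

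*(a) there are $\mathfrak c$ cells $(\alpha,C)$ such that $C$ hits every member of $\mathcal Y$;*

*(b) for every $\alpha<\mathfrak b$, some thin set hits every member of $\mathcal Y$ and hits fewer than $\mathfrak b$ members of $\mathcal D\cup\bigcup_{\beta<\alpha}\mathcal C_\beta$.*

*Then there is a family $\mathcal E$ of thin sets such that $\mathcal D\cup\mathcal E$ is $\omega$-mad.*

*Proof.* A *task* is a pair $(\mathcal X,\mathcal Y)$ of nonempty countable subfamilies of $[\Omega]^\omega$. There are $\mathfrak c$ tasks. By (a) and a recursion of length $\mathfrak c$, assign distinct cells to distinct tasks so that, if $(\alpha,C)$ is assigned to $(\mathcal X,\mathcal Y)$, then $C$ hits every member of $\mathcal Y$.

We now recurse on $\alpha<\mathfrak b$. Let $\mathcal A_\alpha$ consist of $\mathcal D$ and all sets chosen before stage $\alpha$. At stage $\alpha$, consider each cell $(\alpha,C)$ assigned to a task $(\mathcal X,\mathcal Y)$. If some thin $E\subseteq C$ hits every member of $\mathcal X$ and no member of $\mathcal A_\alpha$, choose one such $E$ for this cell.

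Sets chosen at the same stage lie in different members of $\mathcal C_\alpha$, so they are almost disjoint. Hence, if $\mathcal E$ is the family of all chosen sets, $\mathcal A=\mathcal D\cup\mathcal E$ is AD.

Let $\mathcal X$ be a nonempty countable family of $\mathcal A$-positive sets. For $X\in\mathcal X$ define a countable family $\mathcal Y_X$ of infinite sets as follows.

* If $X$ hits infinitely many members of $\mathcal A$, choose distinct such members $A_i$ $(i\in\omega)$ and let $\mathcal Y_X=\{X\cap A_i:i\in\omega\}$.
* Otherwise let $\mathcal Y_X=\{X'\}$, where $X'$ is obtained from $X$ by removing the finitely many members of $\mathcal A$ that it hits.

In both cases, if a set $H$ hits every member of $\mathcal Y_X$, then $H\cap X$ is $\mathcal A$-positive. Let $\mathcal Y=\bigcup_{X\in\mathcal X}\mathcal Y_X$, and let $(\alpha,C)$ be the cell assigned to $(\mathcal X,\mathcal Y)$.

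Apply (b) to $\alpha$ and $\{C\cap Y:Y\in\mathcal Y\}$, and intersect the resulting set with $C$. We get a thin $H\subseteq C$ that hits every member of $\mathcal Y$ and fewer than $\mathfrak b$ members of $\mathcal D\cup\bigcup_{\beta<\alpha}\mathcal C_\beta$. At most one set was chosen for each cell, and $|\alpha|<\mathfrak b$. Therefore
$$\mathcal A'=\{A\in\mathcal A_\alpha:H\text{ hits }A\}$$
has size less than $\mathfrak b$.

The sets $H\cap X$, for $X\in\mathcal X$, are $\mathcal A'$-positive. By Lemma 2.1, some $E\subseteq H$ hits all of them and no member of $\mathcal A'$. This $E$ is a thin subset of $C$ and hits no member of $\mathcal A_\alpha$. So a set was chosen for the cell $(\alpha,C)$, and that set hits every member of $\mathcal X$. ∎

In both applications we write $\mathcal Y=\{Y_m:m\in\omega\}$. We also fix a function $j\mapsto m(j)$ that takes every value in $\omega$ infinitely often.

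### Proof of B(1)

Let $S$ be as in the hypothesis, and let $\mathcal D$ be a skeleton over $S$.

Any subset of $S$ of size $\mathfrak b$ is non-null. The product measure space $(2^\omega)^\Omega$ is isomorphic to $2^\omega$, so it also has a non-null subset $R$ of size $\mathfrak b$. Fix an unbounded family $U$ of $\mathfrak b$ strictly increasing functions $f$ satisfying $f(n)>n$ for all $n$.

For $f\in U$ put $i^f_0=0$ and $i^f_{k+1}=f(i^f_k)$. For $r\in R$ define a finite-to-one map $\varphi_{r,f}:\Omega\to2^{<\omega}$ by
$$\varphi_{r,f}(p)=r(p){\restriction}k\qquad\text{when } i^f_k\le\ell(p)<i^f_{k+1}.$$
List these maps as $\langle\varphi_\alpha:\alpha<\mathfrak b\rangle$. Let $\mathcal C_\alpha$ consist of the infinite sets among $\varphi_\alpha^{-1}[\hat x]$, for $x\in S$. This family is AD because $\varphi_\alpha$ is finite-to-one.

*Verification of (a).* For almost every $r\in(2^\omega)^\Omega$, all the sets $r[Y_m]$ are dense in $2^\omega$. Choose such an $r$ in $R$. Density survives the removal of finitely many points. So there is an increasing $g\in\omega^\omega$ with the following property: for all $l$, all $m\le l$ and all $t\in2^l$, some $p\in Y_m$ satisfies
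$$l\le\ell(p)<g(l)\quad\text{and}\quad t\subseteq r(p).$$

Choose $f\in U$ with $f\not\le^*g\circ g$, and write $i_k=i_k^f$. Then $g(i_k)\le i_{k+1}$ for infinitely many $k$. Otherwise, for all large $k$ and all $n\in[i_k,i_{k+1})$, we would have
$$f(n)\le i_{k+2}\le g(g(i_k))\le g(g(n)).$$

If $g(i_k)\le i_{k+1}$ and $m\le k$, then $\varphi_{r,f}[Y_m]\supseteq2^k$, because $k\le i_k$. Thus for every $x\in S$ the set $\varphi_{r,f}^{-1}[\hat x]$ hits every $Y_m$. This gives $\mathfrak c$ cells.

*Verification of (b).* Fix $\alpha<\mathfrak b$, and let $\Psi=\{\sigma\}\cup\{\varphi_\beta:\beta<\alpha\}$. For $\psi\in\Psi$ choose $u_\psi\in\omega^\omega$ such that $|\psi(p)|\ge j$ whenever $\ell(p)\ge u_\psi(j)$. Since $|\Psi|<\mathfrak b$, a single function $u$ eventually dominates all the $u_\psi$.

Choose distinct points $p_j\in Y_{m(j)}$ with $\ell(p_j)\ge\max\{u(j),j^2\}$. The set $H=\{p_j:j\in\omega\}$ is thin and hits every $Y_m$.

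For each $\psi\in\Psi$ we have $|\psi(p_j)|\ge j$ for almost all $j$. By the Borel–Cantelli lemma, the set
$$\{x\in2^\omega:H\text{ hits }\psi^{-1}[\hat x]\}=\{x:\exists^\infty j\ \ x\in[\psi(p_j)]\}$$
is null. So it contains fewer than $\mathfrak b$ points of $S$. Since $\mathfrak b$ is regular and $|\Psi|<\mathfrak b$, (b) follows.

Lemmas 5.1 and 4.1 complete the proof. ∎

### Proof of B(2)

Let $S$ be a $\lambda'$-set of size $\mathfrak c$, and let $\mathcal D$ be a skeleton over $S$. Put $\mathcal C_\alpha=\{\Omega\}$ for every $\alpha<\mathfrak b$. Condition (a) holds because $\mathfrak b=\mathfrak c$.

For (b), use König's lemma to choose $y_m\in2^\omega$ such that $\{p\in Y_m:y_m{\restriction}k\subseteq\sigma(p)\}$ is infinite for every $k$. There is a decreasing sequence of open sets $O_j\supseteq\{y_m:m\in\omega\}$ such that $S\cap\bigcap_jO_j$ is countable.

Choose distinct points $p_j\in Y_{m(j)}$ with $\ell(p_j)\ge j^2$ and $[\sigma(p_j)]\subseteq O_j$. Then $H=\{p_j:j\in\omega\}$ is thin and hits every $Y_m$. If $H$ hits $D(x,f_x)$, then $x\in[\sigma(p_j)]$ for infinitely many $j$, so $x\in\bigcap_jO_j$. Thus $H$ hits only countably many members of $\mathcal D$, and (b) holds.

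Again apply Lemmas 5.1 and 4.1. ∎

## 6. Proof of Theorem B(3)

We use two ideas of Pelayo-Gómez [PG]: reserving intervals for later stages, and applying domination twice. The new difficulty is that each set we construct must be almost disjoint from an entire uncountable skeleton. A Hausdorff gap reduces this to countably many requirements at each stage.

### The skeleton

Fix a $\le^*$-increasing dominating sequence $\langle f_\alpha:\alpha<\omega_1\rangle$ of strictly increasing functions.

Fix also a Hausdorff gap $\langle a_\alpha,b_\alpha:\alpha<\omega_1\rangle$; see [Sch]. Thus both sequences are $\subseteq^*$-increasing, $a_\alpha\cap b_\alpha=\emptyset$, and the $a_\alpha$ are distinct. Moreover, no subset of $\omega$ almost contains every $a_\alpha$ while being almost disjoint from every $b_\alpha$, and this remains true in every extension preserving $\omega_1$.

Let $x_\alpha$ be the characteristic function of $a_\alpha$, and put $D_\alpha=D(x_\alpha,f_\alpha)$. Then $\mathcal D=\{D_\alpha:\alpha<\omega_1\}$ is a skeleton. For $i\in\omega$ define
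$$F_{\alpha,i}=\{x\in2^\omega:x\text{ is }1\text{ on }a_\alpha\setminus i\text{ and }0\text{ on }b_\alpha\setminus i\},$$
$$T_{\alpha,i}=\{p\in\Omega:[\sigma(p)]\cap F_{\alpha,i}\ne\emptyset\}.$$
Both increase with $i$. Each $F_{\alpha,i}$ is closed, and $D_\alpha\subseteq T_{\alpha,0}$. We need two further properties.

**(G1)** If $\gamma\le\alpha$, then each $T_{\alpha,i}$ is contained in some $T_{\gamma,i'}$.

This follows from $a_\gamma\subseteq^*a_\alpha$ and $b_\gamma\subseteq^*b_\alpha$.

**(G2)** The following holds in every extension preserving $\omega_1$. Let $\mathcal I$ be an ideal on $\Omega$ containing the finite sets, and let $X\notin\mathcal I$. Then, for all sufficiently large $\delta<\omega_1$, we have $X\setminus T_{\delta,i}\notin\mathcal I$ for every $i$.

To prove this, choose $y\in2^\omega$ bit by bit so that
$$X^k=\{p\in X:y{\restriction}k\subseteq\sigma(p)\}\notin\mathcal I\quad\text{for all }k.$$
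Since $y$ does not separate the gap, $y\notin\bigcup_iF_{\delta,i}$ for all sufficiently large $\delta$. For such $\delta$ and any $i$, there is $k$ with $[y{\restriction}k]\cap F_{\delta,i}=\emptyset$. Then $X^k\subseteq X\setminus T_{\delta,i}$, which proves (G2).

### The recursion

The *$\gamma$-blocks* are the finite sets
$$B_\gamma(k)=\{p\in\Omega:k\le\ell(p)\le f_\gamma(k)\},\qquad k\in\omega.$$

We construct sets $E_\alpha\subseteq\Omega$ for $\alpha<\omega_1$. For finite $u\subseteq\omega_1$ write $E(u)=\bigcup_{\beta\in u}E_\beta$.

At stage $\alpha$, let $\mathcal J_\alpha$ be the ideal generated by the finite sets, the sets $T_{\alpha,i}$ for $i\in\omega$, and the sets $D_\beta,E_\beta$ for $\beta<\alpha$. By (G1), $\mathcal D\subseteq\mathcal J_\alpha$. Since $\mathcal J_\alpha$ is countably generated, we can fix an increasing sequence $\langle Z_{\alpha,n}:n\in\omega\rangle$ cofinal in $(\mathcal J_\alpha,\subseteq)$.

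We maintain two requirements.

* **(i)** $E_\alpha$ hits no member of $\mathcal J_\alpha$.
* **(ii)** For every $\gamma\le\alpha$ and every finite $u\subseteq[\gamma,\alpha]$, the set $E(u)$ is disjoint from infinitely many $\gamma$-blocks.

To define $E_\alpha$, list all pairs $(\gamma,u)$, where $\gamma\le\alpha$ and $u\subseteq[\gamma,\alpha)$ is finite, as $\langle(\gamma_j,u_j):j\in\omega\rangle$. Let each pair occur infinitely often. By (G1), for each $j$ there are $n_j\ge j$ and a finite $v_j$ with $u_j\subseteq v_j\subseteq[\gamma_j,\alpha)$ such that
$$Z_{\alpha,j}\subseteq Z_{\gamma_j,n_j}\cup E(v_j).\tag{6.1}$$

Infinitely many $\gamma_j$-blocks are disjoint from $E(v_j)$. This is trivial if $v_j=\emptyset$, and otherwise follows from (ii) at stage $\max v_j$. So we can successively choose $\gamma_j$-blocks $P_j=B_{\gamma_j}(k_j)$ and $R_j$ such that:

* $P_j$ and $R_j$ are disjoint from $E(v_j)$;
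* $k_j\ge f_\alpha(n_j)$;
* the blocks $P_0,R_0,P_1,R_1,\dots$ are pairwise disjoint.

Put
$$E_\alpha=\bigcup_{j\in\omega}\big(P_j\setminus Z_{\gamma_j,n_j}\big).$$
The $j$-th piece is finite, and by (6.1) it is disjoint from $Z_{\alpha,j}$. This gives (i). The block $R_j$ is disjoint from $E(u_j)\cup E_\alpha$. This gives (ii).

Let $\mathcal E$ consist of those $E_\alpha$ that are infinite, and let $\mathcal A=\mathcal D\cup\mathcal E$. By (i), $\mathcal A$ is AD. It has size $\omega_1$.

### Verification

Work in any generic extension, possibly trivial, in which the $f_\alpha$ still form a dominating family. No countable family is dominating, so $\omega_1$ is preserved. By (ii) with $\gamma=0$, Lemma 4.1 applies, and $\mathcal I(\mathcal A)$ is not Menger.

Let $X_m$ $(m\in\omega)$ be $\mathcal A$-positive. By (G2) there is $\delta<\omega_1$ such that all the sets
$$W_{m,i,u}=X_m\setminus\Big(T_{\delta,i}\cup\bigcup_{\beta\in u}(D_\beta\cup E_\beta)\Big),\qquad m,i\in\omega,\ u\in[\omega_1]^{<\omega},$$
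are infinite. Let $\nu_{m,i,u}(k)$ be the least element of $\ell[W_{m,i,u}]$ that is at least $k$.

For each $\eta<\omega_1$, the countably many functions $\nu_{m,i,u}$ with $u\subseteq\eta$ are eventually dominated by a single $f_{\eta'}$. Closing off under $\eta\mapsto\eta'$, we find a limit ordinal $\gamma$ with $\delta<\gamma<\omega_1$ such that
$$\nu_{m,i,u}\le^*f_\gamma\quad\text{for all }m,i\text{ and all finite }u\subseteq\gamma.$$
Each of the corresponding sets $W_{m,i,u}$ therefore meets almost all $\gamma$-blocks.

By (G1), each $X_m\setminus Z_{\gamma,n}$ almost contains one of these sets. So there is $g\in\omega^\omega$ such that
$$(X_m\setminus Z_{\gamma,n})\cap B_\gamma(k)\ne\emptyset\quad\text{whenever }m\le n\text{ and }k\ge g(n).\tag{6.2}$$

Choose $\alpha\ge\gamma$ with $g\le^*f_\alpha$, and consider the choices made at stage $\alpha$. Fix $m$. There are infinitely many $j$ with $\gamma_j=\gamma$. For all sufficiently large such $j$ we have $m\le n_j$ and
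$$k_j\ge f_\alpha(n_j)\ge g(n_j).$$
By (6.2), $X_m$ then meets $P_j\setminus Z_{\gamma,n_j}\subseteq E_\alpha$. The $P_j$ are pairwise disjoint, so $E_\alpha$ hits $X_m$.

Thus $E_\alpha$ belongs to $\mathcal A$ and hits every $X_m$. Hence $\mathcal A$ is $\omega$-mad. ∎

## 7. Proof of Theorem C

The compact sets $K_n$ and the $G_\delta$ sets below are adapted from the proof of [AZ, Theorem 1.2].

Let $\mathcal A$ be a non-Canjar $\omega$-mad family on $\omega$, and put $\mathcal I=\mathcal I(\mathcal A)$. Let $\mathcal U_n$ $(n\in\omega)$ be covers of $\mathcal I$ by open subsets of $\mathcal P(\omega)$ witnessing that $\mathcal I$ is not Menger.

For finite $s\subseteq\omega$ put $O_s=\{Y\subseteq\omega:Y\cap s=\emptyset\}$. Let $S_n$ be the set of nonempty finite $s$ such that $O_s$ is covered by finitely many members of $\mathcal U_n$.

Every $Y\in\mathcal I$ is disjoint from some $s\in S_n$. Indeed, the compact set $\mathcal P(Y)\subseteq\mathcal I$ is contained in a finite union $O$ of members of $\mathcal U_n$. It is also the intersection of the downward directed family of compact sets $O_s$, where $s\subseteq\omega\setminus Y$ is finite and nonempty. So one of these $O_s$ is contained in $O$.

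It follows that the closed set
$$K_n=\{X\subseteq\omega:X\cap s\ne\emptyset\text{ for all }s\in S_n\}$$
consists of positive sets. Put $K=\prod_nK_n$. This is a closed subset of $P=\mathcal P(\omega)^\omega$, and $P$ is homeomorphic to $2^\omega$.

Let $f\in\omega^\omega$. For each $n$, finitely many members of $\mathcal U_n$ cover all the sets $O_s$ with $s\in S_n$ and $s\subseteq f(n)$. By the choice of the covers, there is therefore $Y_f\in\mathcal I$ that meets every such $s$, for every $n$. Hence
$$z_f=\langle Y_f\cup[f(n),\omega):n\in\omega\rangle\in K.$$

**Claim.** *For every countable $Q\subseteq P$ there are a $G_\delta$ set $G\supseteq Q$ and $g\in\omega^\omega$ such that $z_f\notin G$ whenever $g\le^*f$.*

*Proof.* Choose distinct $A_i\in\mathcal A$ $(i\in\omega)$, each hitting $q(n)$ for all $q\in Q\cap K$ and all $n$. To find $A_i$, apply the $\omega$-mad property to these sets together with the positive set $\omega\setminus\bigcup_{j<i}A_j$.

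Choose $g$ such that, for each $i$ and each $q\in Q\cap K$, the set $A_i\cap q(n)\cap[n,g(n))$ is nonempty for almost all $n$. Then
$$G=(P\setminus K)\cup\{z\in P:\forall i\ \exists^\infty n\ \ A_i\cap z(n)\cap[n,g(n))\ne\emptyset\}$$
is a $G_\delta$ set containing $Q$.

Suppose that $g\le^*f$ and $z_f\in G$. For almost all $n$, the sets $z_f(n)$ and $Y_f$ agree below $g(n)$. Since $z_f\in K$, it follows that $Y_f$ hits every $A_i$. This contradicts $Y_f\in\mathcal I$. ∎

Now assume $\mathfrak b=\mathfrak d$. Fix a $\le^*$-increasing dominating sequence $\langle f_\alpha:\alpha<\mathfrak b\rangle$, and put $Z=\{z_{f_\alpha}:\alpha<\mathfrak b\}$.

By the Claim, every countable $Q\subseteq P$ is contained in a $G_\delta$ set $G$ for which $\{\alpha:z_{f_\alpha}\in G\}$ is bounded in $\mathfrak b$. Applying this to singletons and using the regularity of $\mathfrak b$, we get $|Z|=\mathfrak b=\mathfrak d$.

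To see that $Z$ is a $\lambda'$-set, let $Q=\{q_n:n\in\omega\}\subseteq P$ and take $G$ as above. The set $Z'=(Z\cap G)\setminus Q$ has size less than $\mathfrak b$. We remove it by Rothberger's classical argument.

Identify $P$ with $2^\omega$. Since $|Z'|<\mathfrak b$, there is $h\in\omega^\omega$ such that every $z\in Z'$ satisfies $z{\restriction}h(n)\ne q_n{\restriction}h(n)$ for almost all $n$. Put
$$G'=\bigcap_{m\in\omega}\bigcup_{n\in\omega}\big[q_n{\restriction}\max\{h(n),m\}\big].$$
This $G_\delta$ set contains $Q$. It contains no $z\in Z'$: the choice of $h$ excludes $z$ from all but finitely many terms of the union, and a large enough $m$ excludes it from the rest. Thus $G\cap G'\cap(Z\cup Q)=Q$.

So $Z$ is a $\lambda'$-set of size $\mathfrak d$. The equivalence under $\mathfrak b=\mathfrak c$ follows from this and Theorem B(2). ∎

The Laver model has no $\lambda'$-set of size $\omega_2$, by a result of Miller recalled in [Mi, §1]. So [AZ, Theorem 1.2] is also a consequence of Theorem C.
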